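\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}
\allowdisplaybreaks
\begin{document}
\title[Irregularities of distribution without dilations]{\textbf{Irregularities of distribution without dilations and double normals of convex bodies}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
J. Beck proved that the translated, rotated and dilated copies of a convex body force a discrepancy $N^{1/2-1/(2d)}$ on any $N$ points. We show that congruent copies are enough for every convex body without a centre of symmetry, and for every $C^1$ or strictly convex body other than a ball. We identify all the exceptions among polytopes and among planar convex bodies. For a cube, the mean square bound fails by a power of $N$. The main step is an asymptotic formula for the spherical $L^2$ average of the Fourier transform of an arbitrary convex body.
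\end{abstract}
\maketitle

\section{Introduction}

Let $d\geqslant2$. A convex body is a compact convex subset of $\R^d$ with interior points. We project sets onto $\T^d=\R^d/\Z^d$ counting multiplicities, so their size is unrestricted. The following theorem is due to J. Beck \cite{Beck}, see also H. Montgomery \cite{Mont}.

\begin{theorem}\label{beck}
For every convex body $\Omega$ there is $c>0$ such that any $N$ points $z_1,\ldots,z_N\in\T^d$ satisfy
\[
\int_0^1\int_{SO(d)}\int_{\T^d}\Big|\sum_{j=1}^N\chi_{x+rR\Omega}(z_j)-Nr^d|\Omega|\Big|^2\,dx\,dR\,dr\geqslant c\,N^{1-1/d}.
\]
\end{theorem}

The exponent is sharp \cite{BC}, and one would like to know which of these averages are responsible for it. The rotations are needed for a cube. L. Brandolini, L. Colzani and G. Travaglini \cite{BCT25} proved that they are not needed when $\partial\Omega$ is smooth and of finite type. See \cite{BT,Ber,BBM} for intermediate behaviours.

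The role of the dilations has been understood only in special cases. The Fourier estimates in \cite{BCT97} and \cite{TT} allow one to drop them for simplices, and for polygons which are not both centrally symmetric and inscribed in a circle. They cannot be dropped for the remaining polygons \cite{TT}, nor for a ball when $d\equiv1\bmod4$ \cite{PS}: in these cases the cubic grid gains a power of $\log N$ for suitable $N$. The ball in the other dimensions is left open in \cite{BCT25}.

\medskip

We study this problem for arbitrary convex bodies. Put
\[
\D_N(\Omega)=\inf_{z_1,\ldots,z_N}\int_{SO(d)}\int_{\T^d}\Big|\sum_{j=1}^N\chi_{x+R\Omega}(z_j)-N|\Omega|\Big|^2\,dx\,dR .
\]
Let $\sigma$ be the surface measure on $\partial\Omega$. By Alexandrov's theorem (see \cite{Sch}), $\partial\Omega$ is twice differentiable at almost every point $x$. We call these points \emph{regular}. A regular point has an outward unit normal $n(x)$ and principal curvatures $\kappa_1,\ldots,\kappa_{d-1}\geqslant0$. The normal line at $x$ meets $\Omega$ in a chord of length $\ell(x)>0$, whose other end is
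\[
x^*=x-\ell(x)n(x).
\]
This chord is a \emph{double normal} if $-n(x)$ is an outward normal at $x^*$. Let $Z$ be the set of regular points where this happens, and define
\[
J(x)=\chi_Z(x)\prod_{i=1}^{d-1}\big|1-\ell(x)\kappa_i(x)\big|,\qquad k(x)=\#\{i:\kappa_i(x)\neq0\}.
\]
We shall see that $J$ is the Jacobian of $x\mapsto x^*$ on $Z$. We write $e(t)=e^{2\pi it}$.

\begin{definition}
A convex body is \emph{resonant} if $J=1$ almost everywhere, and there is a sequence $\rho_j\to+\infty$ such that $e(\rho_j\ell(x))\to i^{k(x)}$ for almost every $x\in\partial\Omega$.
\end{definition}

The first condition says that almost every normal chord is a double normal, and that exchanging the ends of these chords preserves $\sigma$. We say that $\ell$ is \emph{discrete} if it takes countably many values outside a null set. The next two theorems are our main result.

\begin{theorem}\label{main}
Let $\Omega\subset\R^d$ be a convex body.

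\noindent{\rm(i)} If $\Omega$ is not resonant, there are $c,C>0$ such that for every $N$
\[
c\,N^{1-1/d}\leqslant\D_N(\Omega)\leqslant C\,N^{1-1/d}.
\]
In particular, given any $N$ points, some congruent copy of $\Omega$ has discrepancy at least $\sqrt c\,N^{1/2-1/(2d)}$.

\noindent{\rm(ii)} If $\Omega$ is resonant and $\ell$ is discrete, then $\D_N(\Omega)=o(N^{1-1/d})$ as $N\to+\infty$.
\end{theorem}

\begin{theorem}\label{class}
{\rm(a)} Every resonant body has a centre of symmetry.

\noindent{\rm(b)} A body which is strictly convex, or has $C^1$ boundary, is resonant if and only if it is a ball.

\noindent{\rm(c)} A polytope is resonant if and only if it has a centre of symmetry and each facet is symmetric about the foot of the perpendicular from this centre.

\noindent{\rm(d)} A planar convex body is resonant if and only if it has a centre of symmetry, its extreme points lie on a circle, and one of the following holds. Either the extreme points form a set of length zero, or every finite relation $m_0r=\sum m_jh_j$ with integer coefficients has $m_0\equiv0\bmod4$. Here $r$ is the radius of the circle, and the $h_j$ are the distances from the centre to the sides of the body.

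\noindent For the resonant bodies in {\rm(b)}, {\rm(c)} and {\rm(d)}, $\ell$ is discrete.
\end{theorem}

So the problem is completely solved in the plane, for polytopes, and for $C^1$ or strictly convex bodies. Dilations are superfluous for every ellipsoid which is not a ball. They are needed for the Voronoi cell of any lattice and, as a special case of (ii), for a ball in every dimension. For the unit disc cut by the strip $|x_2|\leqslant h$, they are superfluous when $h=1/2$ and needed when $h=4/5$.

One case is not decided by Theorem \ref{main}: a resonant body in dimension $d\geqslant3$ for which $\ell$ is not discrete. We do not know whether such a body exists.

\medskip

For the classical exceptions, the logarithmic gains in \cite{PS,TT} can be replaced by powers of $N$, for every $N$.

\begin{theorem}\label{power}
Let $\Omega$ be a resonant polytope whose facets have commensurable distances from the centre, and let $s=1/2$. Alternatively, let $\Omega$ be a ball in dimension $d\equiv1\bmod4$, and let $s=2$. Then
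\[
\D_N(\Omega)\leqslant C\,N^{1-\gamma},\qquad \gamma=\frac{d+s}{d^2+(d-1)s}>\frac1d .
\]
In particular, a square of any fixed size has $\D_N\leqslant C\,N^{4/9}$.
\end{theorem}

We make no claim that these exponents are optimal. Theorem \ref{main} rests on an asymptotic formula for the Fourier transform $\widehat{\chi_\Omega}$, stated in Section \ref{due}. Part (i) then follows from the lemma of Cassels and Montgomery. For part (ii) we sample the points from a Riesz product.

\section{Geometric asymptotics for the Fourier transform}\label{due}

Let $\Sigma$ be the unit sphere of $\R^d$, with surface measure $d\theta$, and let
\[
W(\rho)=2\pi^2\rho^{d+1}\int_\Sigma\big|\widehat{\chi_\Omega}(\rho\theta)\big|^2d\theta .
\]
By Parseval's identity, the integral in the definition of $\D_N(\Omega)$ equals
\begin{equation}\label{pars}
c_d\sum_{0\neq q\in\Z^d}\Big|\sum_{j=1}^Ne(q\cdot z_j)\Big|^2\,\frac{W(|q|)}{|q|^{d+1}},\qquad c_d=\frac1{2\pi^2|\Sigma|}.
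\end{equation}
The following bound was proved by A. Podkorytov \cite{Pod} in the plane, and by L. Brandolini, S. Hofmann and A. Iosevich \cite{BHI} in general. See \cite{IMM} for recent work without convexity.

\begin{theorem}\label{bhi}
For every convex body, $W$ is bounded.
\end{theorem}

The mean value of $W$ is the surface area, see e.g.\ \cite{BG}. In scattering theory this is Porod's law, and it is known there that parallel pieces of the boundary add oscillating terms, see \cite{Cic,DS}. We prove that, with no smoothness assumption, the double normals account for all the oscillation.

\begin{theorem}\label{asym}
For every convex body $\Omega\subset\R^d$ we have $W(\rho)=P(\rho)+o(1)$ as $\rho\to+\infty$, where
\[
P(\rho)=\sigma(\partial\Omega)-\int_{\partial\Omega}\sqrt{J(x)}\,\cos\Big(2\pi\rho\,\ell(x)-\frac\pi2k(x)\Big)\,d\sigma(x).
\]
\end{theorem}

For a ball this agrees with the asymptotics of Bessel functions. For the unit square it gives $W(\rho)=8\sin^2(\pi\rho)+o(1)$. It also tells exactly when Theorem \ref{bhi} can be reversed.

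\begin{corollary}\label{reverse}
A convex body satisfies $\liminf_{\rho\to+\infty}W(\rho)>0$ if and only if it is not resonant.
\end{corollary}

A second consequence concerns lattice points. Let
\[
\mathcal V(\rho)=\int_{SO(d)}\int_{\T^d}\big|\#\big(\Z^d\cap(x+\rho R\Omega)\big)-\rho^d|\Omega|\big|^2\,dx\,dR,
\]
and call $\Omega$ \emph{$L^2$-regular} if $\liminf\rho^{1-d}\mathcal V(\rho)>0$. This property was settled for balls in \cite{PS}, and for piecewise smooth planar bodies in \cite{BRT,TT}. See also the survey \cite{Schlie}. G. Travaglini and M. R. Tupputi \cite{TT} raised the problem of finding the $L^2$-regular polytopes.

\begin{corollary}\label{lattice}
For every convex body,
\[
\mathcal V(\rho)=c_d\,\rho^{d-1}\sum_{0\neq q\in\Z^d}|q|^{-d-1}P(\rho|q|)+o(\rho^{d-1}).
\]
If $\Omega$ is not $L^2$-regular, then it is resonant and $k\equiv0\bmod4$ almost everywhere. The converse holds when $\ell$ is discrete. In particular, the polytopes which are not $L^2$-regular are exactly those in Theorem \ref{class}{\rm(c)}.
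\end{corollary}

To prove Theorem \ref{asym} we test $\chi_\Omega$ against beams of width $\rho^{-1/2}$, using a wave packet transform in the style of \cite{CF}. A beam along a normal chord sees only the two ends of the chord, where Alexandrov's theorem is enough to compute its limit. A comparison of norms shows that the other beams can be neglected. We also need the case $\alpha=d-2$ of a theorem of R. Luc\`a and K. Rogers \cite{LR} on $\alpha$-dimensional measures.

\begin{theorem}\label{lr}
Let $d\geqslant3$ and $\beta<d-3+4/(d^2-1)$. Let $\mu$ be a positive measure in the unit ball with $\mu(B(z,r))\leqslant A\,r^{d-2}$ for every ball $B(z,r)$. Then, for $\rho>1$,
\[
\int_\Sigma|\widehat\mu(\rho\theta)|^2d\theta\leqslant C_{d,\beta}\,A^2\rho^{-\beta}.
\]
\end{theorem}

\section{Proof of Theorem \ref{asym} and of its corollaries}

Let $m=d-1$. Given a regular point $x$, we use coordinates $(y,t)\in\R^m\times\R$ centred at $x$, with $n(x)=(0,-1)$. The normal chord passes through the interior of $\Omega$. Hence, over a small ball $|y|<c$, the boundary consists of two Lipschitz graphs
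\[
t=f(y),\qquad t=\ell-g(y),
\]
where $\ell=\ell(x)$, and $f,g$ are convex and vanish at $0$. Regularity means that
\[
f(y)=\tfrac12Sy\cdot y+o(|y|^2),\qquad\nabla f(y)=Sy+o(|y|),
\]
where $S$ is symmetric with eigenvalues $\kappa_i$, and $\nabla f$ stands for any subgradient. Note that $x\in Z$ if and only if $g\geqslant0$.

\begin{lemma}\label{jac}
If $E\subset Z$ is measurable and $E^*=\{x^*:x\in E\}$, then $\sigma(E^*)=\int_EJ\,d\sigma$. In particular, $\int J\,d\sigma\leqslant\sigma(\partial\Omega)$.
\end{lemma}

\begin{proof}
For $x\in Z$, $\ell(x)$ is the width of $\Omega$ in the direction $n(x)$. So for $x,x'\in Z$ we have $\ell(x)\geqslant\ell(x')\,n(x)\cdot n(x')$, and by symmetry
\[
|\ell(x)-\ell(x')|\leqslant C|n(x)-n(x')|^2 .
\]
Consequently, if $x'=(y,f(y))\in Z$ tends to $x$, then
\begin{equation}\label{diff}
x'^*-x^*=\big((I-\ell S)y,\,0\big)+o(|y|).
\end{equation}
Thus $x\mapsto x^*$ is differentiable relative to $Z$, with Jacobian $J$. It follows that $Z$ is a countable union of measurable sets on which this map is Lipschitz, and the area formula applies, see \cite[3.1.8 and 3.2.5]{Fed}. If two points of $Z$ have the same image, this image has two different normals. Such points form a null set, so almost all multiplicities are at most one.
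\end{proof}

The end $x^*$ need not be regular, since many chords may meet at one corner. The next lemma describes $\partial\Omega$ near $x^*$ in all cases. Put $g_\rho(v)=\rho\,g(v/\sqrt\rho)$.

\begin{lemma}\label{exit}
For almost every $x$ the following holds as $\rho\to+\infty$.

\noindent{\rm(a)} If $J(x)>0$, then $g_\rho(v)\to\frac12S^*v\cdot v$ locally uniformly, where $S^*=S(\ell S-I)^{-1}$. Moreover, every nonzero $\kappa_i$ is larger than $1/\ell$.

\noindent{\rm(b)} If $J(x)=0$, then $\int_{|v|<c\sqrt\rho}u(v)\,e(g_\rho(v))\,dv\to0$ for every Schwartz function $u$.
\end{lemma}

\begin{proof}
First let $x$ be a point of density of $Z$ which belongs to $Z$. For any $y\in\R^m$ there are $y_\rho\to y$ such that the point $x'$ of the lower graph over $y_\rho/\sqrt\rho$ lies in $Z$. The outward normal $-n(x')$ at $x'^*$ is parallel to $(-\nabla f(y_\rho/\sqrt\rho),1)$. Together with (\ref{diff}), this gives points $w_\rho$ and subgradients $p_\rho$ of $g_\rho$ at $w_\rho$ such that
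\begin{equation}\label{graph}
w_\rho\to(I-\ell S)y,\qquad p_\rho\to-Sy .
\end{equation}

Suppose that $I-\ell S$ is invertible. Then every $w\in\R^m$ is a limit of such points $w_\rho$, with $p_\rho\to S^*w$. Since $0\leqslant g_\rho(w_\rho)\leqslant p_\rho\cdot w_\rho$, the convex functions $g_\rho$ are locally uniformly bounded, hence precompact. Any limit vanishes at $0$ and has the subgradient $S^*w$ at each $w$, so it equals $\frac12S^*w\cdot w$. This limit is convex, whence $\kappa_i/(\ell\kappa_i-1)\geqslant0$. This proves (a).

To prove (b) we claim that, for almost every unit vector $\omega\in\R^m$ and all $0<\varepsilon<A$, the derivative of $s\mapsto g_\rho(s\omega)$ tends to $+\infty$ or to $-\infty$ uniformly on $[\varepsilon,A]$. This derivative is monotone. So (b) follows from the claim by polar coordinates, van der Corput's first derivative test and dominated convergence.

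Suppose that $x$ is as above and $\ell Sy_0=y_0\neq0$. We apply (\ref{graph}) with $y=\lambda y_0$, $\lambda\in\R$. Since $g_\rho(v)\geqslant p_\rho\cdot(v-w_\rho)$, we get $\liminf g_\rho(v)\geqslant-\lambda\,y_0\cdot v/\ell$ for every $\lambda$. Hence $g_\rho(v)\to+\infty$ when $y_0\cdot v\neq0$. On $[\varepsilon,A]$ the derivative is at least $g_\rho(\varepsilon\omega)/\varepsilon$, and the claim follows.

Finally, let $x$ be a regular point outside $Z$. The directional derivative $g'(0;\cdot)$ is a sublinear function which takes a negative value. Its zero set is therefore the boundary of a convex cone, and $g'(0;\omega)\neq0$ for almost every $\omega$. The derivative in the claim equals $\sqrt\rho\,(g'(0;\omega)+o(1))$.
\end{proof}

For a smooth function $b$ on $[-1,1]$ define
\[
F_\rho[b](\theta)=\rho^{m/2}\int_{\partial\Omega}b(\theta\cdot n(x))\,e(-\rho\theta\cdot x)\,d\sigma(x),\qquad\theta\in\Sigma.
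\]

\begin{lemma}\label{oblique}
If $b$ vanishes near $\pm1$, then $F_\rho[b]\to0$ in $L^2(\Sigma)$.
\end{lemma}

\begin{proof}
We prove that $\|F_\rho[b]\|\leqslant C\rho^{-\varepsilon}$ for some $\varepsilon>0$, uniformly over the smooth convex bodies contained in a fixed ball. The general case follows by approximation, since for fixed $\rho$ and $\theta$ the integral is continuous in the Hausdorff metric (weak continuity of the support measures, \cite[Ch.~4]{Sch}).

Since $\sum_{i<j}(n_i\theta_j-n_j\theta_i)^2=1-(\theta\cdot n)^2$, we can write
\[
b(\theta\cdot n)=\sum_{i<j}\varphi_{ij}(\theta,n)\,(n_i\theta_j-n_j\theta_i)
\]
with $\varphi_{ij}$ smooth on $\Sigma\times\Sigma$. We extend $\varphi_{ij}$ to a smooth periodic function of $\theta\in\R^d$ and expand it in a Fourier series. The coefficients are functions $\varphi(n)$ with summable $C^1$ norms, so it suffices to treat one of them.

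The operator $L=n_i\partial_j-n_j\partial_i$ is tangential, and $\int_{\partial\Omega}L\psi\,d\sigma=0$ by the divergence theorem. Hence
\[
\int_{\partial\Omega}\varphi(n)(n_i\theta_j-n_j\theta_i)\,e(-\rho\theta\cdot x)\,d\sigma=\frac1{2\pi i\rho}\int_{\partial\Omega}L[\varphi(n)]\,e(-\rho\theta\cdot x)\,d\sigma .
\]
Here $|L[\varphi(n)]|\leqslant C\|\varphi\|_{C^1}H$, where $H=\sum\kappa_i$. The map $(x,t)\mapsto x+tn(x)$ is injective for $t>0$, with Jacobian at least $tH$. Integrating over $x\in B(z,r)$ and $0<t<r$, we get
\[
\frac{r^2}2\int_{B(z,r)\cap\partial\Omega}H\,d\sigma\leqslant|B(z,2r)| .
\]
So $L[\varphi(n)]\,d\sigma$ is a combination of four positive measures to which, after a fixed rescaling, Theorem \ref{lr} applies. The squared norm of the corresponding term of $F_\rho[b]$ is at most $C\|\varphi\|_{C^1}^2\rho^{m-2-\beta}$, and we may take $\beta>d-3=m-2$. When $d=2$ the measure $H\,d\sigma$ has mass $2\pi$, and $\beta=0$ suffices.
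\end{proof}

Fix a real smooth function $a$ with $a(t)=t$ near $t=1$ and $a(t)=0$ for $t\leqslant0.99$. Let
\[
F_\rho=F_\rho[t],\qquad F_\rho^+=F_\rho[a(t)],\qquad F^-_\rho=F_\rho[-a(-t)].
\]

\begin{lemma}\label{norm}
We have $\|F_\rho^\pm\|^2\to\sigma(\partial\Omega)$.
\end{lemma}

\begin{proof}
Since $F^+_\rho(-\theta)=-\overline{F^-_\rho(\theta)}$, we only consider $F_\rho^+$. Its squared norm is the integral over $\partial\Omega\times\partial\Omega$ of
\[
K_\rho(x,x')=\rho^m\int_\Sigma a(\theta\cdot n(x))\,a(\theta\cdot n(x'))\,e(\rho\theta\cdot(x'-x))\,d\theta .
\]
On the support of the integrand, $\theta$ is within $1/4$ of both normals. By convexity,
\[
(x'-x)\cdot n(x)\leqslant0\leqslant(x'-x)\cdot n(x'),
\]
so $|\theta\cdot(x'-x)|\leqslant|x'-x|/4$. The phase is thus non-stationary, and
\[
|K_\rho(x,x')|\leqslant C\rho^m(1+\rho|x-x'|)^{-d}.
\]
Since $\sigma(B(z,r))\leqslant Cr^m$, the integral $\int|K_\rho(x,x')|\,d\sigma(x')$ is bounded, and the part of it where $\rho|x-x'|>A$ is $O(1/A)$. Dilating by $\rho$ about a regular point $x$, we obtain by Fourier inversion
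\[
\int K_\rho(x,x')\,d\sigma(x')\to\int_{n(x)^\perp}\int_\Sigma a(\theta\cdot n(x))^2e(\theta\cdot v)\,d\theta\,dv=a(1)^2=1 .
\]
Dominated convergence completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{asym}]
By the divergence theorem $F_\rho(\theta)=-2\pi i\rho^{(d+1)/2}\widehat{\chi_\Omega}(\rho\theta)$, so $\|F_\rho\|^2=2W(\rho)$. By Lemmas \ref{oblique} and \ref{norm}, $F_\rho$ is bounded in $L^2(\Sigma)$ and differs from $F^+_\rho+F^-_\rho$ by $o(1)$. The substitution $\theta\to-\theta$ gives $\langle F_\rho,F^+_\rho\rangle=\overline{\langle F_\rho,F^-_\rho\rangle}$. Hence
\begin{equation}\label{red}
W(\rho)=\operatorname{Re}\,\langle F_\rho,F_\rho^-\rangle+o(1).
\end{equation}

\emph{The wave packet transform.} Fix a real $\phi\in C_c^\infty(\R)$ with $\int_{\R^m}\phi(|\xi|^2)^2d\xi=1$. An oriented line is a pair $(\theta,p)$ with $\theta\in\Sigma$ and $p\in\theta^\perp$. We give the space of lines the measure $\rho^{m/2}dp\,d\theta$. For $G\in L^2(\Sigma)$ and large $\rho$, let
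\[
V_\rho G(\theta,p)=\rho^{m/2}\int_\Sigma G(\omega)\,\phi(\rho|\omega-\theta|^2)\,e(\rho\omega\cdot p)\,d\omega .
\]
Plancherel's theorem in $p$ gives
\begin{equation}\label{iso}
\langle V_\rho G,V_\rho G'\rangle=\lambda_\rho\langle G,G'\rangle,\qquad\lambda_\rho=\rho^{m/2}\int_\Sigma\frac{\phi(\rho|\omega-\theta|^2)^2}{\omega\cdot\theta}\,d\theta\to1 .
\end{equation}

Let $X$ be the set of pairs $(x,\zeta)$ with $x$ regular and $\zeta\in n(x)^\perp$. For $|\zeta|<\sqrt\rho$, consider the line which enters $\Omega$ at $x$ with direction
\[
\theta=\rho^{-1/2}\zeta-\sqrt{1-|\zeta|^2/\rho}\;n(x).
\]
Almost every line meeting $\Omega$ is obtained exactly once in this way. We have $p=x-(x\cdot\theta)\theta$, $dp=|\theta\cdot n|\,d\sigma$ and $|\theta\cdot n|\,d\theta=\rho^{-m/2}d\zeta$. So the measure on these lines is $d\sigma(x)\,d\zeta$. Put
\[
\widetilde V_\rho G(x,\zeta)=e(\rho\,x\cdot\theta)\,V_\rho G(\theta,p),
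\]
and set this equal to zero for $|\zeta|\geqslant\sqrt\rho$. Since $1-\omega\cdot\theta=|\omega-\theta|^2/2$,
\[
\widetilde V_\rho G(x,\zeta)=\rho^{m/2}\int_\Sigma G(\omega)\,\phi(\rho|\omega-\theta|^2)\,e\big(\tfrac12(x\cdot\theta)\rho|\omega-\theta|^2\big)\,e(\rho\omega\cdot x)\,d\omega .
\]

\emph{Pointwise limits.} Fix $\zeta$, and a point $x$ for which Lemma \ref{exit} holds. Define
\begin{gather*}
\Gamma(\xi)=\phi(|\xi|^2)\,e\big(-\tfrac12(x\cdot n(x))|\xi|^2\big),\\
u(v,t)=\int_{\R^m}\Gamma(\xi-\zeta)\,e\big(-\xi\cdot v+\tfrac12t|\xi|^2\big)\,d\xi .
\end{gather*}
Take $G=F_\rho[b]$ and exchange the two integrals. In the coordinates at $x$, write $\omega=(\xi/\sqrt\rho,\sqrt{1-|\xi|^2/\rho})$, and write a boundary point as $z=(v/\sqrt\rho,t)$. The integrand in $\xi$ is $e(-\rho t)e(-\xi\cdot v)$ times an amplitude supported in a fixed ball. This amplitude, with all its derivatives in $\xi$ and uniformly in $z$, differs by $o(1)$ from $b(n_d(z))\Gamma(\xi-\zeta)e(t|\xi|^2/2)$. Therefore
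\[
\widetilde V_\rho F_\rho[b](x,\zeta)=\rho^{m/2}\int_{\partial\Omega}e(-\rho t)\Big(b(n_d(z))\,u(v,t)+o(1)(1+|v|)^{-d}\Big)d\sigma(z).
\]
The points with $|v|\geqslant c\sqrt\rho$ contribute $o(1)$. So does the error term on the two Lipschitz graphs.

On the lower graph, for fixed $v$, we have $n_d\to-1$ and $\rho t\to\frac12Sv\cdot v$. For both $F_\rho$ and $F^-_\rho$ we have $b(-1)=-1$. So the contribution of this graph tends to $-U$, where
\[
U(x,\zeta)=\int_{\R^m}u(v,0)\,e\big(-\tfrac12Sv\cdot v\big)\,dv .
\]
Since $u(v,0)=e(-\zeta\cdot v)\widehat\Gamma(v)$, Plancherel's theorem gives $\int|U(x,\zeta)|^2d\zeta=1$.

On the upper graph $n_d>0$, so it contributes nothing for $F^-_\rho$. For $F_\rho$ we use $n_d\,d\sigma=\rho^{-m/2}dv$, and obtain the contribution
\[
e(-\rho\ell)\int_{|v|<c\sqrt\rho}u(v,\ell)\,e(g_\rho(v))\,dv+o(1).
\]
By Lemma \ref{exit}, the last integral tends to $0$ if $J(x)=0$. If $J(x)>0$ it tends to
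\begin{equation}\label{fresnel}
\int_{\R^m}u(v,\ell)\,e\big(\tfrac12S^*v\cdot v\big)\,dv=\sqrt{J}\;i^{k}\,U .
\end{equation}
To check (\ref{fresnel}), diagonalize $S$ and compare the two sides as distributions acting on $\Gamma(\xi-\zeta)$, one variable at a time. An eigenvalue $\kappa=0$ gives $\delta_0$ on both sides. For $\kappa>1/\ell$ put $\kappa^*=\kappa/(\ell\kappa-1)$, so that $\ell-1/\kappa^*=1/\kappa$. The Fresnel integrals are
\begin{align*}
\int e\big(-\xi v-\tfrac12\kappa v^2\big)\,dv&=\kappa^{-1/2}e(-\tfrac18)\,e\big(\xi^2/2\kappa\big),\\
e\big(\tfrac12\ell\xi^2\big)\int e\big(-\xi v+\tfrac12\kappa^*v^2\big)\,dv&=(\kappa^*)^{-1/2}e(\tfrac18)\,e\big(\xi^2/2\kappa\big),
\end{align*}
and their ratio is $i\sqrt{\ell\kappa-1}$. We have proved that, almost everywhere on $X$,
\begin{equation}\label{lim}
\widetilde V_\rho F^-_\rho\to-U,\qquad E_\rho:=\widetilde V_\rho F_\rho+U\big(1-\sqrt J\,i^ke(-\rho\ell)\big)\to0 .
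\end{equation}

\emph{Comparison of norms.} By (\ref{iso}) and Lemma \ref{norm},
\[
\|\widetilde V_\rho F^-_\rho\|^2_{L^2(X)}\leqslant\|V_\rho F^-_\rho\|^2\to\sigma(\partial\Omega)=\|U\|^2_{L^2(X)}.
\]
With (\ref{lim}) and Fatou's lemma, this forces $\widetilde V_\rho F_\rho^-\to-U$ in $L^2(X)$. It also shows that the norm of $V_\rho F^-_\rho$ on the lines missing $\Omega$ tends to zero. The functions $E_\rho$ are bounded in $L^2(X)$, by (\ref{iso}) and Lemma \ref{jac}. They tend to zero almost everywhere, hence weakly. Thus
\[
\langle F_\rho,F^-_\rho\rangle=\langle\widetilde V_\rho F_\rho,-U\rangle+o(1)=\int_{\partial\Omega}\big(1-\sqrt J\,i^ke(-\rho\ell)\big)\,d\sigma+o(1),
\]
and the theorem follows from (\ref{red}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{reverse}]
We have
\begin{equation}\label{square}
2P(\rho)=\int_{\partial\Omega}\big|1-\sqrt J\,i^ke(-\rho\ell)\big|^2d\sigma+\int_{\partial\Omega}(1-J)\,d\sigma ,
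\end{equation}
and the last term is nonnegative by Lemma \ref{jac}. If $P(\rho_j)\to0$, then $J=1$ almost everywhere and $e(\rho_j\ell)\to i^k$ in $L^2(\sigma)$, hence almost everywhere along a subsequence. The converse follows by dominated convergence.
\end{proof}

\begin{proof}[Proof of Corollary \ref{lattice}]
Formula (\ref{pars}), for one point and the body $\rho\Omega$, gives
\[
\mathcal V(\rho)=c_d\,\rho^{d-1}\sum_{q\neq0}|q|^{-d-1}W(\rho|q|),
\]
and we apply Theorem \ref{asym}. If $\Omega$ is not $L^2$-regular, then $P(\rho_j)$ and $P(2\rho_j)$ tend to zero along some sequence $\rho_j\to+\infty$. By (\ref{square}), $\Omega$ is resonant and $i^{2k}=i^k$ almost everywhere.

Conversely, let $J=1$ and $i^k=1$ almost everywhere, and let $\ell$ be discrete. Dirichlet's theorem and a diagonal argument give $\rho_j\to+\infty$ with $e(\rho_j|q|\ell)\to1$ almost everywhere for all $q$. Then $\rho_j^{1-d}\mathcal V(\rho_j)\to0$.
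\end{proof}

\section{Proof of Theorem \ref{main} and Theorem \ref{class}}

We need two lemmas. The first is a form of stratified sampling along a space-filling curve, compare \cite{HO}.

\begin{lemma}\label{sample}
Let $\nu$ be a $C^1$ probability density on $\T^d$ with $|\nabla\nu|\leqslant L$, and let $\delta>0$. Then, with $C$ depending only on $\Omega$,
\[
\D_N(\Omega)\leqslant c_dN^2\sum_{q\neq0}|\widehat\nu(q)|^2\frac{W(|q|)}{|q|^{d+1}}+CN^{1-1/d}\int_{\T^d}(\nu+\delta)^{1-1/d}+C\Big(\frac L\delta\Big)^{d-1}.
\]
In particular, $\nu=1$ gives $\D_N(\Omega)\leqslant CN^{1-1/d}$ for every convex body.
\end{lemma}

\begin{proof}
There is a measure preserving map $\Phi:[0,1]\to[0,1]^d$ with $|\Phi(t)-\Phi(t')|\leqslant C_0|t-t'|^{1/d}$, see \cite{Mil}. Cut $[0,1]$ into intervals $I_1,\ldots,I_N$ with $\int_{I_j}\nu\circ\Phi=1/N$. Choose independently $t_j\in I_j$ with density $N\nu\circ\Phi$, and let $z_j=\Phi(t_j)$. If $z_j'$ is an independent copy of $z_j$, then
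\[
\mathbb E\Big|\sum_je(q\cdot z_j)\Big|^2=N^2|\widehat\nu(q)|^2+\frac12\sum_j\mathbb E\,|e(q\cdot z_j)-e(q\cdot z_j')|^2 .
\]
The function $W$ is bounded, and $\sum_{q\neq0}|q|^{-d-1}\min(1,h^2|q|^2)\leqslant Ch$. So the variance terms contribute at most $C\sum_j|I_j|^{1/d}$ to the expectation of (\ref{pars}).

If $C_0L|I_j|^{1/d}\leqslant\delta$, then $(N|I_j|)^{-1}\leqslant\nu\circ\Phi+\delta$ on $I_j$, and therefore
\[
|I_j|^{1/d}\leqslant N^{1-1/d}\int_{I_j}(\nu\circ\Phi+\delta)^{1-1/d}.
\]
Otherwise $|I_j|^{1/d}\leqslant|I_j|\,(C_0L/\delta)^{d-1}$. Summing over $j$ proves the lemma.
\end{proof}

Given vectors $v_1,\ldots,v_r$ and $\epsilon\in\{-1,0,1\}^r$, we write $v_\epsilon=\sum\epsilon_iv_i$.

\begin{lemma}\label{freq}
Let $\Omega$ be resonant with $\ell$ discrete, and let $r\geqslant1$. There are vectors $v_1,\ldots,v_r\in\R^d$, linearly independent over $\mathbb Q$, with the following property. For every $\eta>0$ and every sufficiently large $M$, there exist $t\in[M,2M]$ and $q_1,\ldots,q_r\in\Z^d$ such that $|q_i-tv_i|\leqslant1$ and $W(|q_\epsilon|)\leqslant\eta$ for all $\epsilon\neq0$.
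\end{lemma}

\begin{proof}
By assumption,
\[
P(\rho)=\sum_js_j\Big(1-\cos\big(2\pi\rho\ell_j-\tfrac\pi2k_j\big)\Big),\qquad s_j>0,\quad\sum_js_j<\infty,
\]
and $\inf P=0$. Let $\mathbb F$ be the countable field generated by the $\ell_j$. Let $\mathcal E$ contain one element of each pair $\pm\epsilon\neq0$.

We claim that, for almost every choice of the $v_i$, their $rd$ coordinates and the lengths $|v_\epsilon|$, $\epsilon\in\mathcal E$, are linearly independent over $\mathbb F$. Consider a nontrivial linear combination of these functions on $\R^{rd}$. The subspaces $\{v_\epsilon=0\}$ are distinct and have codimension $d\geqslant2$. So the complement of their union is connected, and the combination is real analytic there. It does not vanish identically, because $|v_\epsilon|$ is the only term which is not differentiable at a generic point of $\{v_\epsilon=0\}$. Hence its zero set is null. There are countably many combinations, and the claim follows. Fix such $v_i$.

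Choose $\rho_0$ with $P(\rho_0)<\eta/4$, and $j_0$ with $\sum_{j>j_0}s_j<\eta/8$. Consider the system
\[
t|v_\epsilon|\ell_j\equiv\rho_0\ell_j\bmod1\quad(\epsilon\in\mathcal E,\ j\leqslant j_0),\qquad tv_i\equiv0\bmod\Z^d\quad(i\leqslant r).
\]
Take an integer relation among the coefficients of $t$, and let $m_{\epsilon j}$ multiply $|v_\epsilon|\ell_j$ in it. By independence, the coordinates of the $v_i$ do not occur, and $\sum_jm_{\epsilon j}\ell_j=0$ for each $\epsilon$. So the right-hand sides satisfy the same relation. By Kronecker's theorem, the system can be solved with any prescribed accuracy, for a relatively dense set of $t$.

Take such a $t\in[M,2M]$, and let $q_i$ be the integer point nearest to $tv_i$. Then $|q_\epsilon|$ is as close as we wish to $t|v_\epsilon|$, so that $P(|q_\epsilon|)\leqslant3\eta/4$. Since $|q_\epsilon|\to+\infty$ with $M$, Theorem \ref{asym} gives the result.
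\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) The upper bound is in Lemma \ref{sample}. By Corollary \ref{reverse} there are $c,\rho_0>0$ with $W(\rho)\geqslant c$ for $\rho>\rho_0$. The Cassels--Montgomery inequality (\cite[Ch.~5]{Mont}, see also \cite{BCT25}) states that for $M\geqslant1$
\[
\sum_{|q|<M}\Big|\sum_{j=1}^Ne(q\cdot z_j)\Big|^2\geqslant c\,NM^d .
\]
The terms with $|q|\leqslant\rho_0$ add up to $O(N^2)$. Take $M=AN^{1/d}$ with $A$ large, so that they can be discarded. Then (\ref{pars}) is at least $cM^{-d-1}NM^d\geqslant cN^{1-1/d}$.

(ii) Fix $r,\delta,A,\eta$, and let $M=N^{1/d}/A$. For large $N$, take $v_i$ and $q_i$ from Lemma \ref{freq}, and form the Riesz product
\[
\nu(x)=\prod_{i=1}^r\big(1+\cos(2\pi q_i\cdot x)\big).
\]
Let $c_r$ and $C_r$ denote constants which depend only on $\Omega$, $r$ and the $v_i$. For $\epsilon\neq0$ we have $|q_\epsilon|\geqslant c_rM$. So $\nu$ is a probability density, its nonzero frequencies are among the $q_\epsilon$, and $|\nabla\nu|\leqslant C_rM$.

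Any fixed nontrivial integer combination of the $q_i$ is nonzero for large $N$. Hence the distribution of $(q_1\cdot x,\ldots,q_r\cdot x)$ converges weakly to the uniform measure on $\T^r$, and
\[
\int_{\T^d}\nu^{1-1/d}\to\beta^r,\qquad\beta=\int_0^1(1+\cos2\pi t)^{1-1/d}dt<1 .
\]
Lemma \ref{sample} now gives
\[
\limsup_{N\to+\infty}\frac{\D_N(\Omega)}{N^{1-1/d}}\leqslant C_rA^{d+1}\eta+C\big(\beta^r+\delta^{1-1/d}\big)+C_r(\delta A)^{1-d}.
\]
Let $\eta\to0$, then $A\to+\infty$, then $\delta\to0$, and finally $r\to+\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
Suppose that $J=1$ almost everywhere. By Lemma \ref{jac}, the map $x\mapsto x^*$ preserves $\sigma$, and it reverses the normal. Hence the surface area measure of $\Omega$ on $\Sigma$ is even. By Minkowski's uniqueness theorem \cite[Ch.~8]{Sch}, $-\Omega$ is a translate of $\Omega$. This proves (a).

Put the centre at the origin, and let $h$ be the support function. For $x\in Z$ and $n=n(x)$ we have $\ell(x)=2h(n)$. Thus
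\begin{equation}\label{face}
x\ \text{ and }\ -x^*=2h(n)n-x\ \text{ lie in the face with normal }n .
\end{equation}

(b) If $\Omega$ is strictly convex, (\ref{face}) gives $x=h(n)n$ almost everywhere. The Lipschitz function $|x|$ on $\partial\Omega$ then has zero gradient almost everywhere, so it is constant.

If $\partial\Omega$ is $C^1$, then $n(Z)$ is dense in $\Sigma$. Taking midpoints in (\ref{face}), we see that $h(\theta)\theta\in\Omega$ for every $\theta\in\Sigma$. Where $h$ is differentiable, $\nabla h(\theta)$ is the only point of the face with normal $\theta$, so $\nabla h(\theta)=h(\theta)\theta$. Hence $h$ is constant on $\Sigma$.

Conversely, a ball has $J=1$, with $\ell$ and $k$ constant, so it is resonant.

(c) By (\ref{face}) the condition is necessary. If it holds, then almost every normal chord joins a facet to the opposite one. So $J=1$, $k=0$, and $\ell$ takes finitely many values. Dirichlet's theorem provides the sequence $\rho_j$.

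(d) By (\ref{face}), each side is symmetric about the foot of the perpendicular from the origin, so its two ends have the same norm. At almost every boundary point outside the sides, the face is a single point. There $x=h(n)n$, and the derivative of $|x|$ along $\partial\Omega$ vanishes. Integrating this derivative, we find that all the extreme points have the same norm $r$.

Conversely, let $\Omega=-\Omega$ have its extreme points on the circle $|x|=r$. On the sides we have $J=1$, $k=0$ and $\ell=2h_j$. At a regular extreme point we have $x\in Z$, $x^*=-x$ and $\ell=2r$. By Lemma \ref{jac}, $J=1$ at almost all these points. The curvature there is at least $1/r$, so $k=1$.

Thus $\ell$ is discrete. Resonance means that along some sequence $\rho\to+\infty$ we have $e(2h_j\rho)\to1$ for all $j$ and, if the extreme points have positive length, also $e(2r\rho)\to i$. By Kronecker's theorem and a diagonal argument, this is equivalent to the stated alternative.
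\end{proof}

\section{Proof of Theorem \ref{power}}

Here $\|t\|$ denotes the distance from $t$ to the nearest integer. We first need a quantitative bound near the zeros of $P$. For the square and integer $\rho$, it goes back to \cite{BCT97}.

\begin{lemma}\label{dip}
Under the assumptions of Theorem \ref{power}, there is $\lambda>0$ such that $W(\rho)\leqslant C(\|\lambda\rho\|^2+\rho^{-s})$ for $\rho\geqslant1$.
\end{lemma}

\begin{proof}
For a ball, let $\lambda$ be the diameter. When $d\equiv1\bmod4$, the Bessel function of order $d/2$ at the point $\pi\lambda\rho$ equals $c\rho^{-1/2}(\pm\sin(\pi\lambda\rho)+O(1/\rho))$. This gives the bound.

For a polytope, two opposite facets have the form $\pm hn+\Pi$, with $\Pi\subset n^\perp$. Choose $\lambda$ so that all the numbers $2h$ are integer multiples of it. Let $\theta'$ be the projection of $\theta$ on $n^\perp$. The contribution of the two facets to $F_\rho(\theta)$ has modulus
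\[
2\rho^{m/2}\,|\theta\cdot n|\,\big|\widehat{\chi_\Pi}(\rho\theta')\big|\,\big|\sin(2\pi\rho h\,\theta\cdot n)\big| .
\]
Since $1-|\theta\cdot n|\leqslant|\theta'|^2$, the sine is at most $C\|\lambda\rho\|+C\min(1,\rho|\theta'|^2)$. Substituting $\xi=\rho\theta'$, we bound the squared norm of this contribution by
\[
C\int_{\R^m}\big|\widehat{\chi_\Pi}(\xi)\big|^2\big(\|\lambda\rho\|^2+\min(1,|\xi|^2/\rho)\big)\,d\xi .
\]
By Plancherel's theorem, the part containing the minimum is at most a constant times the supremum of $\int|\chi_\Pi(\cdot+y)-\chi_\Pi|^2$ over $|y|\leqslant\rho^{-1/2}$. This is $O(\rho^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{power}]
We use an anisotropic lattice, as in \cite{BT,BBM}, but we tune its shortest dual vector to a zero of $P$. We may assume that $N$ is large. Let $p=\lceil N^\gamma\rceil$ and $Q=\lfloor N/p^{d-1}\rfloor$. Then $Q$ is comparable to $p^{d/(d+s)}$.

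Consider the vectors $v=(Q,b)$ with $b\in\Z^{d-1}$ and $|b|\leqslant C\sqrt Q$. For $C$ large, their lengths cross an interval of length $1/\lambda$ in steps $O(Q^{-1/2})$. If $d\geqslant5$, the steps are $O(Q^{-1})$, by the four squares theorem. So we can choose $v$ with $\|\lambda|v|\|\leqslant CQ^{-1/2}$ for the polytope, and with $\|\lambda|v|\|\leqslant CQ^{-1}$ for the ball.

Now $\|j\lambda|v|\|\leqslant j\|\lambda|v|\|$ for integers $j\geqslant1$. For the polytope we also use $\|t\|^2\leqslant\|t\|$. In both cases Lemma \ref{dip} yields
\[
\sum_{j\geqslant1}\frac{W(j|v|)}{(j|v|)^{d+1}}\leqslant C\,Q^{-d-1-s}.
\]

The lattice $\Lambda=\{jv+(0,pw):j\in\Z,\ w\in\Z^{d-1}\}$ has index $N_0=Qp^{d-1}$ in $\Z^d$. Its dual lattice gives $N_0$ points of $\T^d$, whose exponential sum at $q$ equals $N_0$ for $q\in\Lambda$ and vanishes otherwise. Since $|jv+(0,pw)|\geqslant c(|j|Q+p|w|)$ and $Q\leqslant Cp$,
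\[
\sum_{q\in\Lambda\setminus\Z v}|q|^{-d-1}\leqslant C\,Q^{-1}p^{-d}.
\]
By (\ref{pars}),
\[
\D_{N_0}(\Omega)\leqslant CN^2\big(Q^{-d-1-s}+Q^{-1}p^{-d}\big)\leqslant CN/p .
\]
Fewer than $p^{d-1}$ points remain to be placed. By Lemma \ref{sample}, they can be chosen with mean square discrepancy at most $Cp^{d-2+1/d}\leqslant CQp^{d-2}\leqslant CN/p$. The triangle inequality in $L^2$ gives $\D_N(\Omega)\leqslant CN/p\leqslant CN^{1-\gamma}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Beck} J. Beck, \emph{Irregularities of distribution I}, Acta Math. 159 (1987), 1--49.
\bibitem{BC} J. Beck, W. W. L. Chen, \emph{Note on irregularities of distribution II}, Proc. London Math. Soc. 61 (1990), 251--272.
\bibitem{Ber} T. Beretti, \emph{Polynomial-order oscillations in geometric discrepancy}, arXiv:2601.02335.
\bibitem{BG} T. Beretti, L. Gennaioli, \emph{Fourier transform of BV functions, isoperimetry, and discrepancy theory}, preprint (2024).
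\bibitem{BBM} R. Bramati, L. Brandolini, A. Monguzzi, \emph{Discrepancy estimates for multi-dimensional non-smooth convex bodies: a case study}, arXiv:2606.07028.
\bibitem{BCT97} L. Brandolini, L. Colzani, G. Travaglini, \emph{Average decay of Fourier transforms and integer points in polyhedra}, Ark. Mat. 35 (1997), 253--275.
\bibitem{BCT25} L. Brandolini, L. Colzani, G. Travaglini, \emph{Irregularities of distribution and Fourier transforms of multi-dimensional convex bodies}, arXiv preprint (2025).
\bibitem{BHI} L. Brandolini, S. Hofmann, A. Iosevich, \emph{Sharp rate of average decay of the Fourier transform of a bounded set}, Geom. Funct. Anal. 13 (2003), 671--680.
\bibitem{BRT} L. Brandolini, M. Rigoli, G. Travaglini, \emph{Average decay of Fourier transforms and geometry of convex sets}, Rev. Mat. Iberoamericana 14 (1998), 519--560.
\bibitem{BT} L. Brandolini, G. Travaglini, \emph{Irregularities of distribution and geometry of planar convex sets}, Adv. Math. 396 (2022), 108162.
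\bibitem{Cic} S. Ciccariello, \emph{Deviations from the Porod law due to parallel equidistant interfaces}, Acta Cryst. A41 (1985), 560--568.
\bibitem{CF} A. C\'ordoba, C. Fefferman, \emph{Wave packets and Fourier integral operators}, Comm. Partial Differential Equations 3 (1978), 979--1005.
\bibitem{DS} B. Diez, R. Sobry, \emph{Oscillating and non-oscillating contributions in the Porod law}, J. Phys. IV France 3 (1993), C8-511--C8-514.
\bibitem{Fed} H. Federer, \emph{Geometric measure theory}, Springer, 1969.
\bibitem{HO} Z. He, A. B. Owen, \emph{Extensible grids: uniform sampling on a space filling curve}, J. R. Stat. Soc. B 78 (2016), 917--931.
\bibitem{IMM} A. Iosevich, A. Merlo, M. Mourgoglou, \emph{Sharp decay of the spherical averages of the Fourier transform of open sets}, arXiv:2611.04426.
\bibitem{LR} R. Luc\`a, K. M. Rogers, \emph{Average decay of the Fourier transform of measures with applications}, J. Eur. Math. Soc. 21 (2019), 465--506.
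\bibitem{Mil} S. C. Milne, \emph{Peano curves and smoothness of functions}, Adv. Math. 35 (1980), 129--157.
\bibitem{Mont} H. L. Montgomery, \emph{Ten lectures on the interface between analytic number theory and harmonic analysis}, Amer. Math. Soc., 1994.
\bibitem{PS} L. Parnovski, A. V. Sobolev, \emph{On the Bethe--Sommerfeld conjecture for the polyharmonic operator}, Duke Math. J. 107 (2001), 209--238.
\bibitem{Pod} A. N. Podkorytov, \emph{On the asymptotics of the Fourier transform on a convex curve}, Vestnik Leningrad Univ. Math. 24 (1991), 57--65.
\bibitem{Schlie} S. Schlie, \emph{On the randomized lattice-point count problem}, arXiv:2611.16769.
\bibitem{Sch} R. Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, 2nd ed., Cambridge Univ. Press, 2014.
\bibitem{TT} G. Travaglini, M. R. Tupputi, \emph{A characterization theorem for the $L^2$-discrepancy of integer points in dilated polygons}, J. Fourier Anal. Appl. 22 (2016), 675--693.
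\end{thebibliography}
\end{document}
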